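\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\GQ}{\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
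\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Galois conjugates of harmonic Maass forms]{Galois conjugates of harmonic Maass forms with CM shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ehlen, Li and Schwagenscheidt that CM newforms of weight $k \ge 2$ have good $\xi$-preimages whose holomorphic parts are compatible with the Galois action. The proof uses Bol's identity and the restriction of Fourier series to arithmetic progressions. It needs no theta lifts, CM values or periods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The $\xi$-operator of Bruinier and Funke \cite{BF04} sends a harmonic Maass form of weight $2-k$ to a cusp form of weight $k$, called its shadow. The holomorphic part of a harmonic Maass form is expected to have transcendental Fourier coefficients in general, even if its principal part is algebraic. Forms whose shadow has complex multiplication are an exception.

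Let $E \subset \Cb$ be an imaginary quadratic field of discriminant $-D$, and let $\vr$ be an algebraic Hecke character of $E$ of weight $k \ge 2$ and conductor $\mf$. Its theta series $\vt_\vr$ is a newform in $S_k(N,\chi)$, where $N = D\,\Nm(\mf)$ (see Section~\ref{subsec:CM}). Write $F_\vr$ for the field generated by the coefficients of $\vt_\vr$. Following Bruinier, Ono and Rhoades \cite{BOR08}, we call $f \in H_{2-k}(N,\overline\chi)$ \emph{good} for $\vt_\vr$ if
\begin{enumerate}
\item $\xi_{2-k} f = \vt_\vr/\|\vt_\vr\|^2_\Pet$,
\item $f$ has no pole at the cusps of $\Gamma_0(N)$ other than $\infty$,
\item the coefficients of $q^n$, $n \le 0$, in the holomorphic part $f^+$ lie in $F_\vr$.
\end{enumerate}
They showed that $f^+$ then has coefficients in $F_\vr(\zeta_{ND})$, and asked whether the root of unity $\zeta_{ND}$ can be removed. Ehlen, Li and Schwagenscheidt answered this by proving the following theorem \cite[Theorem~1.1]{ELS}. Our purpose is to give a simpler proof of it.

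\begin{theorem}\label{thm:main}
One can attach to each Hecke character $\vr$ of weight $k \ge 2$ a form $\tilde\vt_\vr \in H_{2-k}(N,\overline\chi)$, good for $\vt_\vr$, in such a way that $\tilde\vt_\vr^+$ has algebraic coefficients and
\begin{equation}\label{eq:main}
(\tilde\vt_\vr^+)^\sigma = \tilde\vt^+_{\vr^\sigma} \qquad \text{for all } \sigma \in \GQ.
\end{equation}
\end{theorem}

The proof in \cite{ELS} writes the coefficients of vector-valued preimages as CM values of regularized theta lifts. It then applies Shimura reciprocity, and normalizes the periods by means of the Siegel--Weil formula and Hilbert's Theorem~90.

We work with $q$-expansions at $\infty$ instead. Suppose that $f$ has shadow in $\Cb\vt_\vr$ and a pole only at $\infty$. Given $\sigma \in \Aut(\Cb)$, let $f'$ be the harmonic Maass form with the conjugate principal part, and put $\delta = (f^+)^\sigma - f'^+$. By Bol's identity, the $(k-1)$-st derivative of $\delta$ is a holomorphic modular form. On the other hand, every $m \ge 1$ lies in an arithmetic progression on which the non-holomorphic part of $f$ vanishes. The restriction of $\delta$ to this progression is therefore the holomorphic part of a harmonic Maass form without poles. Such a form is constant, so the $m$-th coefficient of $\delta$ is zero. One Hecke operator disposes of the constant term. This is Proposition~\ref{prop:key}, and the theorem follows from it by linear algebra. We also recover the answer to the question above \cite[Corollary~1.2]{ELS}.

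\begin{corollary}\label{cor:main}
If $f$ is good for $\vt_\vr$, then $f^+$ has coefficients in $F_\vr$.
\end{corollary}

\begin{remark}
The closest earlier argument is the proof of \cite[Theorem~1.3]{BOR08}. We take from it the idea of removing the non-holomorphic part and conjugating the resulting weakly holomorphic form. There this is done with a quadratic twist, whose principal parts must be followed at every cusp; this is the source of $\zeta_{ND}$. The other coefficients are then reached by induction with Hecke operators. Here the poles cancel in $\delta$ before we restrict to a progression, and every positive index has a progression of its own, so both steps disappear. Passing to progressions that avoid the non-holomorphic part is a familiar device, used for instance by Bringmann and Ono \cite{BO10}.
\end{remark}

\begin{remark}
Our use of Bol's identity is related to a theorem of Guerzhoy, Kent and Ono \cite{GKO10}: for any newform, the holomorphic part of a good preimage is algebraic up to a multiple of an Eichler integral. Candelori and Castella \cite{CC17} reproved this using the geometric theory of \cite{Can14}. According to \cite[Remark~1.3]{ELS}, Candelori has indicated that this theory could also give Corollary~\ref{cor:main}. Fonseca \cite{Fon} explains the rationality through endomorphisms of CM motives when $\chi$ is trivial and $\dim S_k(N) = 1$.
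\end{remark}

Our argument does not give the formulas of \cite{ELS} for the coefficients as CM values.

Section~\ref{sec:prelim} states the standard facts we use and proves three short lemmas. In Section~\ref{subsec:key} we conjugate holomorphic parts, and in Section~\ref{subsec:preimage} we deduce the theorem and the corollary. Section~\ref{sec:example} works out an example.

\section{Preliminaries}\label{sec:prelim}
Every element of $\GQ$ extends to $\Cb$, so we work with $\sigma \in \Aut(\Cb)$ throughout. Recall that the fixed field of $\Aut(\Cb/F)$ is $F$ for any number field $F \subset \Cb$. As in \cite{ELS}, we put $\alpha^\sigma := \sigma^{-1}(\alpha)$. We let $\sigma$ act on Dirichlet characters through their values, and on formal Laurent series in $q$ through their coefficients. We write $\tau = u+iv \in \Hb$, $q = e^{2\pi i\tau}$ and $\Dc = \frac{1}{2\pi i}\frac{\partial}{\partial\tau}$.

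\subsection{Modular forms}
Let $S_\kappa \subset M_\kappa \subset M^!_\kappa$ denote the cusp forms, holomorphic forms and weakly holomorphic forms of weight $\kappa \in \Z$. The argument $(N,\psi)$ indicates the group $\Gamma_0(N)$ and the character $\psi$. Let $M^\infty_\kappa(N,\psi) \subset M^!_\kappa(N,\psi)$ consist of the forms with no pole at the cusps of $\Gamma_0(N)$ other than $\infty$.

For $\kappa \ge 2$ it is classical that $h \mapsto h^\sigma$ maps $M_\kappa(N,\psi)$ onto $M_\kappa(N,\psi^\sigma)$ and $S_\kappa(N,\psi)$ onto $S_\kappa(N,\psi^\sigma)$; see \cite[Section~12.3]{DI95}. We need the following well-known extension.

\begin{lemma}\label{lem:conj}
For $\kappa \in \Z$, the map $h \mapsto h^\sigma$ sends $M^!_\kappa(N,\psi)$ to $M^!_\kappa(N,\psi^\sigma)$ and $M^\infty_\kappa(N,\psi)$ to $M^\infty_\kappa(N,\psi^\sigma)$. In particular, it preserves $M^!_\kappa(\Gamma_1(N))$.
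\end{lemma}

\begin{proof}
For $h \in M^!_\kappa(N,\psi)$ and large $r$, the form $h\Delta^r$ is holomorphic, and $h^\sigma = (h\Delta^r)^\sigma/\Delta^r$. For $h \in M^\infty_\kappa(N,\psi)$, use in place of $\Delta$ the product
\[
\Delta_N(\tau) := \prod_{d \mid N} \Delta(d\tau)^{d\mu(N/d)}.
\]
It has weight $12\varphi(N)$ on $\Gamma_0(N)$, rational coefficients, and no zeros or poles in $\Hb$. At a cusp with denominator $c$, the expansion of $\Delta(d\tau)$ has leading exponent $\gcd(c,d)^2/d$. So that of $\Delta_N$ has leading exponent $\sum_{d \mid N}\mu(N/d)\gcd(c,d)^2$, which is positive if $N \mid c$ and zero otherwise. Thus $\Delta_N$ is holomorphic and vanishes exactly at the cusp $\infty$, as required.
\end{proof}

\subsection{Harmonic Maass forms}
Let $k \ge 2$ and $\Gamma = \Gamma_1(N)$. The space $H_{2-k}(\Gamma)$ consists of the smooth functions $f$ on $\Hb$ of weight $2-k$ for $\Gamma$ with an expansion
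\begin{equation}\label{eq:exp}
f = f^+ + f^- = \sum_{n \gg -\infty} c^+(n)q^n + \sum_{n<0} c^-(n)\Gamma(k-1,4\pi|n|v)q^n,
\end{equation}
and with an expansion of the same shape, with $n \in \frac1N\Z$, for each $f|_{2-k}\gamma$, $\gamma \in \SL_2(\Z)$. We say that $f$ has a pole at $\gamma\infty$ if $(f|_{2-k}\gamma)^+$ contains a negative power of $q$. For $\chi$ modulo $N$ with $\chi(-1) = (-1)^k$, the subspaces $H^\infty_{2-k}(N,\overline\chi) \subset H_{2-k}(N,\overline\chi)$ are defined as for modular forms. We use three standard facts, none of which involves rationality or complex multiplication.

\smallskip
\noindent(A) \emph{Bol's identity} \cite[Theorem~1.1 and Lemma~2.1]{BOR08}. For $f \in H_{2-k}(\Gamma)$ and $\gamma \in \SL_2(\Z)$ we have $(\Dc^{k-1}f)|_k\gamma = \Dc^{k-1}\big((f|_{2-k}\gamma)^+\big)$. So $\Dc^{k-1}f = \Dc^{k-1}f^+$ lies in $M^!_k(\Gamma)$, has the same character as $f$, and has poles at the same cusps.

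\smallskip
\noindent(B) \emph{The shadow and Stokes' theorem} \cite[Propositions~3.2 and 3.5]{BF04}. The series
\begin{equation}\label{eq:xi}
\xi f := \xi_{2-k}f = -(4\pi)^{k-1}\sum_{n \ge 1}\overline{c^-(-n)}\,n^{k-1}q^n
\end{equation}
lies in $S_k(\Gamma)$. For $h \in S_k(\Gamma)$, with $\CT$ denoting the constant term,
\begin{equation}\label{eq:stokes}
\langle h,\xi f\rangle_\Pet := \int_{\Gamma\backslash\Hb} h\,\overline{\xi f}\,v^{k-2}\,du\,dv
= \sum_{\gamma \in \pm\Gamma\backslash\SL_2(\Z)} \CT\big((f|\gamma)^+\, (h|\gamma)\big).
\end{equation}
If $f \in H_{2-k}(N,\overline\chi)$, then $\xi f \in S_k(N,\chi)$, and \eqref{eq:stokes} holds for $h \in S_k(N,\chi)$ with $\Gamma_0(N)$ in place of $\Gamma$. This is our normalization of the Petersson product on $S_k(N,\chi)$. Dividing it by the index of $\Gamma_0(N)$ would only rescale good forms by that index.

\smallskip
\noindent(C) \emph{Prescribed principal parts} \cite[Proposition~3.11]{BF04}. For each $P \in q^{-1}\Cb[q^{-1}]$ there is $f \in H^\infty_{2-k}(N,\overline\chi)$ with $f^+ = P + O(1)$.\footnote{The statement in \cite{BF04} is for vector-valued forms; the scalar-valued version is used in \cite[Section~4]{BOR08}. For $P = q^{-n}$ one can take $f = \sum_\gamma \chi(d)\,\phi|_{2-k}\gamma$, where $\gamma = \smat{*}{*}{*}{d}$. If $k \ge 3$, then $\gamma$ runs over $\Gamma_\infty\backslash\Gamma_0(N)$ and $\phi = q^{-n}(1-\Gamma(k-1,4\pi nv)/(k-2)!)$. If $k = 2$, then $\gamma$ runs over $\pm\Gamma_1(N)\backslash\Gamma_0(N)$ and $\phi$ is a harmonic function on the compact Riemann surface $X_1(N)$ whose only singularity is $q^{-n}$ at $\infty$.}

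\begin{lemma}\label{lem:const}
If $f \in H_{2-k}(\Gamma)$ and $\Dc^{k-1}f \in M_k(\Gamma)$, then $f$ is constant.
\end{lemma}

\begin{proof}
By (A), $f$ has no poles. Taking $h = \xi f$ in \eqref{eq:stokes} gives $\xi f = 0$, so $f^- = 0$. Hence $f$ is a holomorphic modular form of weight $2-k \le 0$.
\end{proof}

The space $H_{2-k}(N,\overline\chi)$ contains non-zero constants only if $k = 2$ and $\chi$ is trivial. In that case we add the condition $c^+(0) = 0$ in (C). By Lemma~\ref{lem:const}, the form in (C) is then unique in all cases. We denote it by $f_{P,\chi}$.

We need two kinds of operators. For a prime $p \nmid N$, the Hecke operator $T_p$ in weight $\kappa$ and character $\psi$ replaces coefficients $c(n)$ by
\begin{equation}\label{eq:hecke}
c(pn) + \psi(p)p^{\kappa-1}c(n/p).
\end{equation}
It preserves $S_k(N,\chi)$ and $H_{2-k}(N,\overline\chi)$, acting in the second case on both $c^+$ and $c^-$. On $q$-series we have $(h|T_p)^\sigma = h^\sigma|T_p$, where the character on the right is $\psi^\sigma$.

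For $m \ge 1$, put $L = m^2N$ and $\Gamma^{(m)} = \Gamma_1(NL^2)$. The operator
\[
(f|\Pi_m)(\tau) := \frac1L\sum_{j \bmod L} e^{-2\pi i jm/L} f(\tau + j/L)
\]
keeps the terms of a Fourier expansion with $n \equiv m \pmod{m^2N}$ and discards the others. For $\alpha = \smat{1}{j/L}{0}{1}$ we have $\alpha\Gamma^{(m)}\alpha^{-1} \subset \Gamma_1(N)$, and each element of $\alpha\,\SL_2(\Z)$ is an element of $\SL_2(\Z)$ times a rational upper triangular matrix. Hence $\Pi_m$ maps $H_{2-k}(\Gamma_1(N))$ to $H_{2-k}(\Gamma^{(m)})$, and $M_k(\Gamma_1(N))$ to $M_k(\Gamma^{(m)})$.

\subsection{CM cusp forms}\label{subsec:CM}
An algebraic Hecke character of $E$ of weight $k$ and conductor $\mf$ is a character $\vr$ of the fractional ideals prime to $\mf$ with $\vr(\alpha\Oc_E) = \alpha^{k-1}$ for $\alpha \equiv 1 \bmod \mf$, where $\mf$ is the largest ideal with this property. Summing over the integral ideals prime to $\mf$ gives
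\[
\vt_\vr := \sum_{\af}\vr(\af)q^{\Nm(\af)} = \sum_{n \ge 1}a(n)q^n,
\]
a normalized newform of level $N = D\,\Nm(\mf)$ and some character $\chi$ \cite[Theorem~4.8.2]{Miy89}. The conjugate Hecke character is $\vr^\sigma(\af) := \vr(\sigma(\af))^\sigma$. It has weight $k$ and conductor $\sigma(\mf)$, and $\vt_{\vr^\sigma} = \vt_\vr^\sigma \in S_k(N,\chi^\sigma)$.

Complex multiplication enters only through the next lemma.

\begin{lemma}\label{lem:CM}
Let $f \in H_{2-k}(N,\overline\chi)$ with $\xi f \in \Cb\vt_\vr$. Then $f|\Pi_m$ is weakly holomorphic for every $m \ge 1$, and so is $f|T_p$ for every prime $p \nmid N$ that is inert in $E$.
\end{lemma}

\begin{proof}
A negative integer congruent to $m$ modulo $m^2N$ has the form $-mr$ with $r > 0$ and $r \equiv -1 \pmod{mN}$. The quadratic character $\chi_E$ of $E$ is odd and has conductor $D \mid N$, so $\chi_E(r) = -1$. Hence some inert prime divides $r$ to an odd power. As $r$ is prime to $m$, this prime also divides $mr$ to an odd power. So $mr$ is not the norm of an ideal, and $a(mr) = 0$. By \eqref{eq:xi}, $c^-(-mr) = 0$, which proves the first claim.

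For the second, \eqref{eq:xi} and \eqref{eq:hecke} give $\xi(f|T_p) = p^{1-k}(\xi f)|T_p = p^{1-k}a(p)\,\xi f = 0$.
\end{proof}

\section{Main Results}

\subsection{Conjugates of holomorphic parts}\label{subsec:key}
We first show that, for a CM shadow, conjugating the principal part conjugates the whole holomorphic part.

\begin{proposition}\label{prop:key}
Let $P \in q^{-1}\Cb[q^{-1}]$, and suppose that $\xi f_{P,\chi} \in \Cb\vt_\vr$. Then
\[
(f_{P,\chi}^+)^\sigma = f^+_{P^\sigma,\chi^\sigma} \qquad \text{for all } \sigma \in \Aut(\Cb).
\]
\end{proposition}

\begin{proof}
Write $f = f_{P,\chi}$ and $f' = f_{P^\sigma,\chi^\sigma}$, and let $\psi = \overline{\chi^\sigma} = (\overline\chi)^\sigma$ be the character of $f'$. We must show that the formal power series
\[
\delta := (f^+)^\sigma - f'^+ = \sum_{n \ge 0} b(n)q^n
\]
vanishes. By (A) and Lemma~\ref{lem:conj}, the series
\[
G := \Dc^{k-1}\delta = (\Dc^{k-1}f)^\sigma - \Dc^{k-1}f'
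\]
lies in $M^\infty_k(N,\psi)$. It has no pole at $\infty$ either, so $G \in M_k(N,\psi)$.

Let $m \ge 1$. By Lemma~\ref{lem:CM}, $f|\Pi_m$ lies in $M^!_{2-k}(\Gamma^{(m)})$, and by Lemma~\ref{lem:conj} so does its conjugate. Therefore
\[
w_m := (f|\Pi_m)^\sigma - f'|\Pi_m \in H_{2-k}(\Gamma^{(m)}).
\]
Its holomorphic part is $\delta|\Pi_m$, so $\Dc^{k-1}w_m = G|\Pi_m \in M_k(\Gamma^{(m)})$. By Lemma~\ref{lem:const}, $w_m$ is constant. The coefficient of $q^m$ in $w_m^+$ is $b(m)$, so $b(m) = 0$.

It remains to show that $\delta = b(0)$ is zero. If $k = 2$ and $\chi$ is trivial, this holds by the normalization of $f$ and $f'$. Otherwise, choose an inert prime $p \nmid N$. Again by Lemmas~\ref{lem:CM} and \ref{lem:conj},
\[
w_0 := (f|T_p)^\sigma - f'|T_p \in H_{2-k}(N,\psi).
\]
Its holomorphic part is $\delta|T_p = (1+\psi(p)p^{1-k})\,b(0)$, so $w_0$ is constant by Lemma~\ref{lem:const}. The only constant in $H_{2-k}(N,\psi)$ is zero, and $|\psi(p)p^{1-k}| < 1$. Hence $b(0) = 0$.
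\end{proof}

\subsection{Preimages of CM newforms}\label{subsec:preimage}
We now choose the principal part. Let $h_1,\dots,h_d$ be the reduced echelon basis of $S_k(N,\chi)$. This is the unique basis such that $h_i = q^{n_i} + O(q^{n_i+1})$ with $n_1 < \dots < n_d$, and $q^{n_j}$ does not occur in $h_i$ for $j \ne i$. Define
\begin{equation}\label{eq:def}
\lambda_\vr(h) := \frac{\langle h,\vt_\vr\rangle_\Pet}{\|\vt_\vr\|^2_\Pet}, \qquad
P_\vr := \sum_{i=1}^d \lambda_\vr(h_i)\,q^{-n_i}, \qquad
\tilde\vt_\vr := f_{P_\vr,\chi}.
\end{equation}
These depend on $\vr$ only through the newform $\vt_\vr$. The next lemma is a canonical version of the construction of good forms in \cite[Proposition~5.1]{BOR08}. The equivariance of $\lambda_\vr$ in its proof is classical; compare \cite{Shi76}.

\begin{lemma}\label{lem:prin}
We have $\xi\tilde\vt_\vr = \vt_\vr/\|\vt_\vr\|^2_\Pet$, and $P_\vr^\sigma = P_{\vr^\sigma}$ for all $\sigma \in \Aut(\Cb)$.
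\end{lemma}

\begin{proof}
For $f = \tilde\vt_\vr$, only the trivial coset of $\Gamma_0(N)$ contributes to \eqref{eq:stokes}. So $\langle h_i,\xi\tilde\vt_\vr\rangle_\Pet = \CT(P_\vr h_i) = \lambda_\vr(h_i)$ for every $i$, which is the first claim.

The space $S_k(N,\chi)$ has an orthogonal basis of eigenforms for the $T_p$ with $p \nmid N$. By multiplicity one, exactly one of them has the eigenvalues $a(p)$, and it is a multiple of $\vt_\vr$ \cite[Theorems~4.5.4 and 4.6.12]{Miy89}. Hence $\lambda_\vr$ is the unique linear form $\lambda$ on $S_k(N,\chi)$ with
\[
\lambda(\vt_\vr) = 1, \qquad \lambda(h|T_p) = a(p)\lambda(h) \quad \text{for all } h \text{ and all } p \nmid N.
\]
The linear form $h^\sigma \mapsto \lambda_\vr(h)^\sigma$ on $S_k(N,\chi^\sigma)$ satisfies the corresponding conditions for $\vt_{\vr^\sigma}$, so it equals $\lambda_{\vr^\sigma}$. Since $h_1^\sigma,\dots,h_d^\sigma$ is the reduced echelon basis of $S_k(N,\chi^\sigma)$, the second claim follows.
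\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Take $\tilde\vt_\vr$ as in \eqref{eq:def}. It has a pole only at $\infty$, and it has the required shadow by Lemma~\ref{lem:prin}. Proposition~\ref{prop:key} and Lemma~\ref{lem:prin} give
\[
(\tilde\vt_\vr^+)^\sigma = f^+_{P_\vr^\sigma,\chi^\sigma} = \tilde\vt^+_{\vr^\sigma} \qquad \text{for all } \sigma \in \Aut(\Cb).
\]
If $\sigma \in \Aut(\Cb/F_\vr)$, then $\vt_{\vr^\sigma} = \vt_\vr$, and therefore $\chi^\sigma = \chi$ and $\tilde\vt_{\vr^\sigma} = \tilde\vt_\vr$. So the coefficients of $\tilde\vt_\vr^+$ are fixed by $\Aut(\Cb/F_\vr)$ and lie in $F_\vr$. In particular $\tilde\vt_\vr$ is good, and the theorem is proved.

Now let $f$ be any good form for $\vt_\vr$. Then $f = f_{P,\chi} + c$ with $P \in q^{-1}F_\vr[q^{-1}]$ and $c \in F_\vr$, where $c = 0$ unless $k = 2$ and $\chi$ is trivial. By Proposition~\ref{prop:key}, $f^+_{P,\chi}$ is fixed by $\Aut(\Cb/F_\vr)$. This gives the corollary.
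\end{proof}

\section{A numerical example}\label{sec:example}
Both steps of the argument can be seen in the example treated in \cite{BOR08} and \cite{ELS}. The space $S_4(9)$ is spanned by
\[
g = \eta(3\tau)^8 = q - 8q^4 + 20q^7 - 70q^{13} + \cdots,
\]
which has CM by $\Q(\sqrt{-3})$. Here \eqref{eq:def} gives $P_\vr = q^{-1}$. Put $f = \tilde\vt_\vr$, and consider the Hauptmodul
\[
t = \frac{\eta(\tau)^3}{\eta(9\tau)^3} + 3 = q^{-1} + 5q^2 - 7q^5 + 3q^8 + 15q^{11} + \cdots
\]
for $\Gamma_0(9)$. By Bol's identity, $\Dc^3f + t^2g$ is a cusp form. As $t^2g$ has no term in $q^1$, this cusp form is $c^+(1)g$.

The remaining unknown $c^+(1)$ is determined by restricting $f$ to a progression. Translation by $1/3$ normalizes $\Gamma_0(9)$ and fixes $\infty$, so the uniqueness of $f_{P,\chi}$ gives $f(\tau+1/3) = e^{-2\pi i/3}f(\tau)$. Thus the restriction of $f$ to $n \equiv 1 \pmod 3$ is zero, and $c^+(1) = 0$. We obtain
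\[
-\Dc^3f = t^2g = q^{-1} + 2q^2 - 49q^5 + 48q^8 + 771q^{11} + \cdots.
\]
The same relation shows that $c^+(0) = 0$. Hence
\[
f^+ = q^{-1} - \frac14 q^2 + \frac{49}{5^3}q^5 - \frac{48}{8^3}q^8 - \frac{771}{11^3}q^{11} + \cdots,
\]
in agreement with \cite{BOR08}.

\end{document}
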